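\documentclass[reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}

\DeclareMathOperator{\Kh}{Kh}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\sq}{sq}
\DeclareMathOperator{\Ob}{Ob}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cn}{\underline{2}^n}
\newcommand{\Bu}{\mathcal{B}_\sigma}

\begin{document}
\parindent0em
\setlength\parskip{.1cm}

\title[Steenrod Squares and Bocksteins]{Second Steenrod Squares and Bocksteins for odd Khovanov homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
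Sch\"utz defined two second Steenrod squares on odd Khovanov homology, proved that they are link invariants, and found by computer that they differ. We give a short proof of his theorem by showing that each of them is the Lipshitz--Sarkar square of even Khovanov homology plus a composition of the even and the odd Bockstein homomorphism. The two operations correspond to the two orders of composition.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{LSb}, Lipshitz and Sarkar gave a combinatorial formula for the second Steenrod square $\Sq^2$ of their Khovanov stable homotopy type \cite{LSa}. Lobb, Orson and Sch\"utz \cite{LOS} showed that this formula defines an operation on the cohomology of any framed $1$-flow category.

For odd Khovanov homology \cite{ORS}, Sarkar, Scaduto and Stoffregen \cite{SSS} obtained stable homotopy types from a functor $F\colon\cn\to\Bu$ from the cube category to the signed Burnside category. Sch\"utz \cite{Sch} turned such a functor into a framed $1$-flow category in two ways, which led to two operations $\Sq^2_0$ and $\Sq^2_1$ on its cohomology $H^\ast(F;\F)$ with coefficients in $\F=\Z/2\Z$.

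There are three simpler operations on this cohomology. Forgetting the signs of $F$ gives the even square $\Sq^2$. Also, the cochain complex has an even and an odd lift to the integers, with Bockstein homomorphisms $\beta_e$ and $\beta_o$. Our first result is that these three determine the other two.

\begin{proposition}\label{prop:main}
For a strictly unitary $2$-functor $F\colon\cn\to\Bu$, the maps $\Sq^2_0,\Sq^2_1\colon H^i(F;\F)\to H^{i+2}(F;\F)$ are well defined, linear, and depend only on $F$. They are given by
\[
\Sq^2_0=\Sq^2+\beta_e\circ\beta_o\qquad\mbox{and}\qquad \Sq^2_1=\Sq^2+\beta_o\circ\beta_e.
\]
\end{proposition}

For the functor of a link diagram, $H^\ast(F;\F)$ is the Khovanov homology $\Kh(L;\F)$, which is common to the even and the odd theory. We use Proposition \ref{prop:main} to prove the main theorem of \cite{Sch}.

\begin{theorem}[{\cite[Thm.1.2]{Sch}}]\label{thm:main}
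For $\varepsilon\in\F$ the operation
\[
\Sq^2_\varepsilon\colon\Kh^{i,j}(L;\F)\to\Kh^{i+2,j}(L;\F)
\]
is an invariant of the link $L$. If $K$ is a knot with at most $8$ crossings, then
\begin{enumerate}
\item $\Sq^2_0\neq0$ if and only if $K$ is the torus knot $T(3,4)$,
\item $\Sq^2_1\neq0$ if and only if $K$ is the mirror of $T(3,4)$.
\end{enumerate}
\end{theorem}

The proof in \cite{Sch} verifies a compatibility condition for the odd framings. It then removes the choices one at a time, by framing mapping cones and verifying the condition for each of them. Statements (1) and (2) come from a computer implementation of $\Sq^2_\varepsilon$. Invariance also follows from work of Rajapakse \cite{Raj}, who analyses the attaching maps in the spectra $\X_l(L)$ of \cite{SSS}, identifies $\Sq^2_1$ and $\Sq^2_0$ with the squares of $\X_1(L)$ and $\X_3(L)$, and shows that the squares of $\X_0(L),\ldots,\X_3(L)$ add up to zero. The compositions $\beta_e\beta_o$ and $\beta_o\beta_e$ were studied by Putyra and Shumakovitch \cite{PS}, who noticed that neither of them is $\Sq^2$. To our knowledge the two formulas of Proposition \ref{prop:main} are new.

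Our argument rests on one parity count, Lemma \ref{lm:key}, which describes how the Lipshitz--Sarkar formula reacts to a change of signs. We need no mapping cones, and we never check compatibility of an odd framing. For invariance we quote three results on which \cite{Sch} also relies: that the formula defines an operation \cite{LOS}, needed here only for the even square, the construction of the odd functor \cite{ORS,SSS}, and the cancellations in the Khovanov complex under Reidemeister moves \cite{LSa}. Statements (1) and (2) are read off from the known even square and integral homology of $T(3,4)$. From \cite{Sch} we use the definition of $\Sq^2_\varepsilon$, but none of its results.

\section{$1$-Flow Categories}

We only need $1$-flow categories which cover a cube, and we describe them directly in combinatorial terms. Cochains have coefficients in $\F$ unless stated otherwise, and coboundaries are denoted by $d$.

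\subsection{The cube}
For $u,v\in\{0,1\}^n$ let $|u|=\sum u_i$, and write $u\geq_kv$ if $u_i\geq v_i$ for all $i$ and $|u|-|v|=k$. In this case $u$ and $v$ span a $k$-dimensional face $C_{u,v}$ of $[0,1]^n$. A {\em sign assignment} is a cellular $1$-cochain $s$ on $[0,1]^n$ such that $ds$ is $1$ on every square. A {\em frame assignment} for $s$ is a $2$-cochain $f$ with
\begin{equation}\label{eq:frame}
df(C_{u,x})=\sum_{u\geq_2w\geq_1x}s(C_{w,x})\qquad\mbox{for all }u\geq_3x.
\end{equation}
A standard pair $(s,f)$ is given in \cite[\S2.1]{LSb}. Both conditions are preserved if we permute the coordinates or restrict to a face.

\subsection{Covers of the cube}

\begin{definition}
A {\em cover} $\cC$ of the cube consists of the following.
\begin{enumerate}
\item A finite set $\Ob(\cC)$ with a map $h\colon\Ob(\cC)\to\{0,1\}^n$. The degree of an object $a$ is $|h(a)|$.
\item For $h(a)\geq_1h(b)$, a finite set of {\em arrows} $A\colon a\to b$.
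\item For $h(a)\geq_2h(c)$, a partition of the set of {\em paths} $(B,A)$, where $A\colon a\to b$ and $B\colon b\to c$ for some $b$, into two-element subsets called {\em intervals}. The two paths of an interval must have different values of $h(b)$.
\end{enumerate}
The intervals define two involutions on paths of three arrows, one changing the first two arrows and one the last two. We require that every orbit under these involutions has six elements, and call the orbits {\em hexagons}.
\end{definition}

The cochains of $\cC$ are the functions $\varphi\colon\Ob(\cC)\to\F$, with $d\varphi(a)=\sum_{A\colon a\to b}\varphi(b)$. We write $H^\ast(\cC)$ for the cohomology.

A {\em sign function} is an $\F$-valued function $t$ on arrows such that $t(A)+t(B)$ takes both values on every interval. A {\em pre-framing} is any $\F$-valued function on intervals. Sign and frame assignments of the cube pull back to sign functions and pre-framings, which we denote by the same letters.

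Counting each arrow with the coefficient $(-1)^{t(A)}$ lifts the cochain complex to $\Z$. This gives a Bockstein homomorphism $\beta_t\colon H^k(\cC)\to H^{k+1}(\cC)$ with $\beta_t^2=0$. For any function $\lambda\colon\Ob(\cC)\to\F$ we have
\begin{equation}\label{eq:gauge}
\beta_{t'}=\beta_t\quad\mbox{if}\quad t'(A)=t(A)+\lambda(a)+\lambda(b)\mbox{ for all }A\colon a\to b,
\end{equation}
since $a\mapsto(-1)^{\lambda(a)}a$ is an isomorphism of the lifts which is the identity modulo $2$.

\subsection{The second Steenrod square of a cover}
Let $\varphi$ be a cocycle of degree $k$. For $b$ of degree $k+1$, the set $\M(b,\varphi)$ of arrows from $b$ into the support of $\varphi$ has even cardinality. Choose a {\em boundary matching}, that is, a partition of every $\M(b,\varphi)$ into ordered pairs $(B_1,B_2)$, and put $\mu(B_1)=0$, $\mu(B_2)=1$. Half of $\sum_B(-1)^{t(B)}$ is the number of pairs minus the number of $B$ with $t(B)=1$. Therefore $\beta_t[\varphi]$ is represented by the cocycle
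\begin{equation}\label{eq:bock}
b\longmapsto\sum_{B\in\M(b,\varphi)}\big(t(B)+\mu(B)\big).
\end{equation}

For $a$ of degree $k+2$ let $V$ be the set of paths $(B,A)$ from $a$ into the support of $\varphi$. It is the vertex set of a graph $\Gamma(a,\varphi)$ with two kinds of edges. These are the intervals contained in $V$, and a {\em matching edge} from $(B_1,A)$ to $(B_2,A)$ for every $A\colon a\to b$ and every ordered pair $(B_1,B_2)$ in $\M(b,\varphi)$. The graph is a disjoint union of cycles along which the two kinds alternate.

Orient each cycle. Given a sign function $t$, let $D_t(a)\in\F$ count the matching edges with $t(B_1)=t(B_2)$ which run against the orientation. The matching edges with $t(B_1)=t(B_2)$ are the only edges along which $t(A)+t(B)$ does not change. So each cycle has an even number of them, and $D_t(a)$ does not depend on the orientation. For a pre-framing $f$ define
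\begin{equation}\label{eq:sq}
\sq^\varphi_{t,f}(a)=\#\{\mbox{cycles of }\Gamma(a,\varphi)\}+\sum_If(I)+D_t(a)\in\F.
\end{equation}
Here and below, $\sum_I$ runs over the intervals in $V$, and $\sum_V$ over the $(B,A)\in V$.

\begin{theorem}[{\cite[Thm.3.13]{LOS}}]\label{thm:los}
If $s$ and $f$ are a sign and a frame assignment of the cube, then $\sq^\varphi_{s,f}$ is a cocycle whose class depends only on $[\varphi]$. The resulting map $\Sq^2\colon H^k(\cC)\to H^{k+2}(\cC)$ is linear.
\end{theorem}

The theorem is stated in \cite{LOS} for all framed $1$-flow categories. The triple $(\cC,s,f)$ is one, because each hexagon contributes the sum of the two sides of (\ref{eq:frame}) to the compatibility condition required there.

Call $U\subset\Ob(\cC)$ {\em upward closed} if every arrow ending in $U$ starts in $U$. Then $U$ and its complement $Q$ are covers, and extension by zero and restriction give a short exact sequence $0\to C^\ast(U)\to C^\ast(\cC)\to C^\ast(Q)\to0$.

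\begin{lemma}\label{lm:nat}
The maps $H^\ast(U)\to H^\ast(\cC)\to H^\ast(Q)$ commute with $\Sq^2$ and with every $\beta_t$.
\end{lemma}

\begin{proof}
The values of (\ref{eq:bock}) and (\ref{eq:sq}) at an object only involve the paths from this object into the support of $\varphi$. If the support lies in $U$, all such paths lie in $U$. If the object lies in $Q$, they all lie in $Q$.
\end{proof}

\subsection{Changing signs}
A {\em twist} of $\cC$ is an $\F$-valued function $\sigma$ on arrows such that $\sigma(A)+\sigma(B)$ is constant on every interval $I$. We denote this constant by $\sigma(I)$. If $t$ is a sign function, so is $t+\sigma$.

Fix $\varphi$ and its boundary matching. We view sums over $\Gamma(a,\varphi)$ as cochains in the variable $a$, and write $\equiv$ for equality up to a coboundary. Any function $g$ of a single arrow satisfies
\begin{equation}\label{eq:rules}
\sum_Vg(A)=0\qquad\mbox{and}\qquad\sum_Vg(B)\equiv0.
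\end{equation}
Indeed, the terms of the first sum cancel along the matching edges, and the second sum is the coboundary of $b\mapsto\sum_{B\in\M(b,\varphi)}g(B)$.

\begin{lemma}\label{lm:key}
Let $t$ be a sign function, $\sigma$ a twist, and $f,f'$ pre-framings. Then
\[
\sq^\varphi_{t+\sigma,f'}+\sq^\varphi_{t,f}\equiv\sum_I\big(f(I)+f'(I)+\sigma(I)\big)+\sum_V\sigma(A)\mu(B).
\]
\end{lemma}

\begin{proof}
Both terms on the left use the same graph, so we only have to compare $D_{t+\sigma}$ with $D_t$. Let $p\colon V\to\F$ be $0$ at the vertices which the oriented cycles leave along a matching edge, and $1$ at the others. Then $p$ takes both values on every edge. Hence $p+\mu(B)$ is constant on each matching edge, and it equals $1$ exactly if that edge runs against the orientation. Adding $\sigma$ to $t$ changes the truth of $t(B_1)=t(B_2)$ exactly if $\sigma(B_1)+\sigma(B_2)=1$. Thus
\[
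D_{t+\sigma}+D_t=\sum_V\sigma(B)\big(p+\mu(B)\big)=\sum_V\big(\sigma(A)+\sigma(B)\big)\big(p+\mu(B)\big),
\]
where the terms added in the second step cancel along the matching edges. Each interval has one vertex with $p=1$, so $\sum_V(\sigma(A)+\sigma(B))\,p=\sum_I\sigma(I)$. Finally, $\sum_V\sigma(B)\mu(B)\equiv0$ by (\ref{eq:rules}).
\end{proof}

\begin{corollary}\label{cor:indep}
Let $\cC$ be a cover with a twist $\sigma$. The operations $\Sq^2$, $\beta_e=\beta_s$ and $\beta_o=\beta_{s+\sigma}$ do not depend on the sign and frame assignment $(s,f)$ of the cube.
\end{corollary}

\begin{proof}
Let $(s',f')$ be another choice. As the cube is contractible, $s'=s+d\lambda$ for a $0$-cochain $\lambda$, and (\ref{eq:gauge}) takes care of the Bocksteins. As in the appendix of \cite{Sch}, consider $C_{u,w}\mapsto f(C_{u,w})+\lambda(w)$. This is a frame assignment for $s'$, since both sides of (\ref{eq:frame}) change by $3\lambda(x)+\sum_w\lambda(w)$. So it differs from $f'$ by a cocycle, which we can write as $dg$.

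Pull $\lambda$ and $g$ back to $\cC$, and apply Lemma \ref{lm:key} to the twist $d\lambda$. An interval $I$ from $a$ to $c$ contributes $\lambda(c)+dg(I)+\lambda(a)+\lambda(c)$. With $b$ the source of $B$ we get
\[
\sq^\varphi_{s',f'}+\sq^\varphi_{s,f}\equiv\lambda(a)\Big(\sum_I1+\sum_V\mu(B)\Big)+\sum_V\big(g(A)+g(B)+\lambda(b)\mu(B)\big).
\]
Both sums in the first bracket equal $|V|/2$, and the last sum is a coboundary by (\ref{eq:rules}).
\end{proof}

\section{Functors to the signed Burnside category}

\subsection{The two odd squares}
A strictly unitary $2$-functor $F\colon\cn\to\Bu$ assigns a finite set $F_u$ to each vertex $u$, and a correspondence $F_u\leftarrow F_{u,v}\to F_v$ with signs $\sigma\colon F_{u,v}\to\F$ to each face $C_{u,v}$. It comes with associative bijections $F_{v,w}\times_{F_v}F_{u,v}\to F_{u,w}$ which preserve source, target and sign, where signs are added on the left. See \cite[\S3]{SSS} for details.

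This gives a cover $\cC_F$ with a twist $\sigma$, and $H^\ast(F;\F)=H^\ast(\cC_F)$. The objects are the elements of the $F_u$. The arrows, intervals and hexagons correspond to the elements of the $F_{u,v}$ with $u\geq_kv$ for $k=1$, $2$ and $3$, respectively.

Choose a sign and frame assignment $(s,f)$ of the cube, and $\delta,\varepsilon\in\F$. For an interval $I=\{(B,A),(B',A')\}$, an even number of its four arrows have $\sigma=1$. Up to exchanging the two paths there are six cases, and we define $\Delta(I)$ by the second column of the following table.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{|c||c||c|c|}
\hline
\mbox{arrows with }\sigma=1&\Delta(I)&\sigma(I)&\Delta(I)+\sigma(I)\\
\hline\hline
\mbox{none}&0&0&0\\
B,B'&1&1&0\\
A,B&\delta+s(B)&0&s(B)+\delta\\
A,B'&\delta+\varepsilon+s(B)&1&s(B)+1+\delta+\varepsilon\\
A,A'&s(A)+s(A')&1&s(B)+s(B')\\
A,A',B,B'&s(B)+s(B')&0&s(B)+s(B')\\
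\hline
\end{array}
\]
This is the change of framing in \cite[\S2.2, (1)]{Sch}, and the definition in \cite[\S2.3, \S3.2]{Sch} reads
\[
\Sq^2_\varepsilon[\varphi]=\big[\sq^\varphi_{s+\sigma,f+\Delta}\big].
\]
We do not assume that the cochain on the right is a cocycle, as this will come out of the proof.

\subsection{Comparison with the even square}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Let $t=s+(1+\varepsilon)\sigma$, so that $\beta_t=\beta_o$ for $\varepsilon=0$ and $\beta_t=\beta_e$ for $\varepsilon=1$. The last column of the table says that
\[
\Delta(I)+\sigma(I)=\sum_{(B,A)\in I}\sigma(A)\big(t(B)+1+\delta+\varepsilon\big).
\]
We insert this into Lemma \ref{lm:key}. The constant $1+\delta+\varepsilon$ drops out by (\ref{eq:rules}), leaving
\[
\sq^\varphi_{s+\sigma,f+\Delta}+\sq^\varphi_{s,f}\equiv\sum_V\sigma(A)\big(t(B)+\mu(B)\big)=\sum_{A\in\M(a,\psi)}\sigma(A),
\]
where $\psi$ is the cocycle (\ref{eq:bock}) representing $\beta_t[\varphi]$. Now apply (\ref{eq:bock}) to $\psi$, once with $s$ and once with $s+\sigma$, and add. This shows that the right hand side is a cocycle representing $(\beta_e+\beta_o)[\psi]$. By Theorem \ref{thm:los}, $\sq^\varphi_{s+\sigma,f+\Delta}$ is therefore a cocycle with class
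\[
\Sq^2[\varphi]+(\beta_e+\beta_o)\beta_t[\varphi].
\]
Since $\beta_t^2=0$, these are the stated formulas. They are linear in $[\varphi]$, they involve neither $\delta$ nor the boundary matching, and they do not depend on $(s,f)$ by Corollary~\ref{cor:indep}.
\end{proof}

\section{Odd Khovanov Homology}

\subsection{The cover of a link diagram}
Let $D$ be a link diagram with $n$ ordered crossings, each with an oriented surgery arc. For $u\in\{0,1\}^n$ let $\Lambda_u$ be the exterior algebra over $\Z$ on the circles of the $u$-smoothing. For $u\geq_1v$ there is an edge map $\Lambda_v\to\Lambda_u$. If two circles merge, it identifies them. If a circle splits into $z_1$ and $z_2$, it renames this circle $z_1$ and multiplies from the left by $z_1-z_2$. Here the arc, turned counterclockwise by a right angle, points from $z_1$ to $z_2$.

Around a square the two compositions are non-zero and agree up to sign, except for two configurations, called X and Y, where both vanish. In these a circle splits and merges again, whichever surgery is done first. Reversing one of the two arcs exchanges X and Y, and so does reflecting the plane. An {\em edge assignment of type} X is a $1$-cochain $\eta$ on the cube such that the edge maps commute after multiplication by $(-1)^\eta$, and $d\eta$ is $1$ on X-squares and $0$ on Y-squares. For type Y these two values are exchanged. Edge assignments of both types exist by \cite[Lm.1.2]{ORS}.

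Choose $\eta$, and order the circles of each smoothing to get a basis of monomials for each $\Lambda_u$. These monomials are the objects of $\cC(D)$. There is one arrow $A\colon a\to b$ whenever $a$ occurs in the image of $b$ under a signed edge map, and its coefficient there is $(-1)^{\sigma(A)}$. By \cite[\S5.1]{SSS} there is a unique choice of intervals for which $\sigma$ is a twist, and the result is the cover of a functor $\cn\to\Bu$. This is the functor used in \cite{Sch}.

After the usual grading shifts, the sign functions $s$ and $s+\sigma$ give the even and the odd Khovanov complex, so $H^\ast(\cC(D))=\Kh(D;\F)$. Arrows preserve the $q$-degree, and hence so do all our operations.

\subsection{Invariance}
Any two diagrams of a link are connected by the three moves of \cite[Fig.6.1]{LSa} and their inverses. These are Reidemeister moves I and II, and a braid-like move III which adds six crossings. We need the following fact about the ordinary Khovanov complex.

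\begin{lemma}[{\cite[proofs of Prop.6.2--6.4]{LSa}}]\label{lm:cancel}
Let $D'$ be obtained from $D$ by one of these moves. There are sets $U\subset W$ of standard generators of the Khovanov complex of $D'$, both spanning subcomplexes, with the following properties.
\begin{enumerate}
\item The span of $U$ and the quotient by the span of $W$ are acyclic.
\item The set $W-U$ consists of the generators over one face of the cube, on which the new crossings are smoothed so as to give $D$. For move I this smoothing has an additional circle $z$, and the label of $z$ is prescribed.
\end{enumerate}
The resulting bijection of $W-U$ with the generators for $D$ preserves the bigrading.
\end{lemma}

By Proposition \ref{prop:main}, the next theorem implies the first part of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:inv}
Up to bigraded isomorphism, $\Kh(D;\F)$ together with the three operations $\Sq^2$, $\beta_e$ and $\beta_o$ depends only on the link.
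\end{theorem}

\begin{proof}
Reordering the crossings amounts to a change of $(s,f)$, so both of these choices are covered by Corollary \ref{cor:indep}.

Two edge assignments of the same type differ by a coboundary, and reordering circles changes the monomials by signs. In both cases $\sigma(A)$ changes by $\lambda(a)+\lambda(b)$ for a function $\lambda$ on objects. This leaves the intervals unchanged, and with them $\Sq^2$ and $\beta_e$. By (\ref{eq:gauge}) it also preserves $\beta_o$.

Reversing the arc at a crossing negates the split maps at this crossing. If we add $1$ to $\eta$ on these edges, the signed edge maps, and hence $\cC(D)$ and $\sigma$, stay the same. The new cochain is an edge assignment of the same type, since an X- or Y-square involving the crossing contains exactly one such edge and switches between X and Y. Compare \cite[Lm.2.3]{ORS}.

Now let $D'$, $U$ and $W$ be as in Lemma \ref{lm:cancel}. There is at most one arrow between two objects, so $U$ and $W$ are upward closed in $\cC(D')$. By Lemma \ref{lm:cancel}(1) the maps
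\[
H^\ast(\cC(D'))\longleftarrow H^\ast(W)\longrightarrow H^\ast(W-U)
\]
are isomorphisms, and by Lemma \ref{lm:nat} they commute with the three operations. Restrict all choices for $D'$ to the face in Lemma \ref{lm:cancel}(2). Its squares have the same configurations as those of $D$, so we get choices for $D$ with an edge assignment of the same type. For move I we order the circles so that $z$ is written last. The bijection $\Ob(\cC(D))\to W-U$ is then $\omega\mapsto\omega$ or $\omega\mapsto\omega\wedge z$, and it commutes with the signed edge maps. It thus preserves the arrows and $\sigma$, and therefore also the intervals. This proves invariance for each type of edge assignment.

To compare the types, rotate the link by $\pi$ about an axis in the plane of $D$; compare \cite[\S3.8]{MW}. The smoothings of the new diagram are the reflections of those of $D$. With the reflected arcs, all split maps are negated, and X and Y are exchanged. Add $1$ to $\eta$ on all split edges. This does not change $d\eta$, as both ways around a square contain equally many splits. So we obtain the same cover and twist from a diagram of the same link with an edge assignment of the other type.
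\end{proof}

\section{Calculations}

We now prove statements (1) and (2) of Theorem \ref{thm:main}, omitting the coefficients $\F$ from the notation. By \cite[Prop.5.3]{SSS}, for the type of edge assignment used there, the intervals of $\cC(D)$ are given by the ladybug matching of Lipshitz and Sarkar. For the standard pair $(s,f)$, formula (\ref{eq:sq}) is then the one in \cite[\S2]{LSb}. So $\Sq^2$ is the second Steenrod square of their stable homotopy type by \cite[Thm.2]{LSb}.

\subsection{Thin knots}
By the knot tables, a knot with at most $8$ crossings is either alternating, which includes the composite knots, or up to mirroring one of $8_{19}=T(3,4)$, $8_{20}$ and $8_{21}$. Apart from $T(3,4)$ and its mirror these knots are quasi-alternating, so their reduced integral Khovanov homology is free and lies on one diagonal \cite[\S1, Thm.1]{MO}. Hence $\Kh^{i,j}$ is supported in two values of $j-2i$ which differ by $2$. As $\Sq^2_\varepsilon$ lowers $j-2i$ by $4$, it vanishes.

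\subsection{The knot $T(3,4)$ and its mirror}
The even and odd homology of $T(3,4)$ and both Bocksteins are listed in \cite[Fig.1]{PS}. The group $\Kh^{i,j}$ is $\F$ in the bidegrees
\[
(0,5),\ (0,7),\ (2,9),\ (2,11),\ (3,11),\ (4,11),\ (3,13),\ (4,13),\ (5,15),\ (5,17),
\]
and zero otherwise. An operation of bidegree $(2,0)$ can therefore only be non-zero on $\Kh^{2,11}$. The even integral homology is $\Z/2\Z$ in bidegree $(3,11)$, and the odd integral homology is $\Z/2\Z$ in bidegree $(4,11)$, so both maps in
\[
\Kh^{2,11}\stackrel{\beta_e}{\longrightarrow}\Kh^{3,11}\stackrel{\beta_o}{\longrightarrow}\Kh^{4,11}
\]
are isomorphisms. As $\beta_o^2=0$, it follows that $\beta_o$ vanishes on $\Kh^{2,11}$. The even square $\Sq^2\colon\Kh^{2,11}\to\Kh^{4,11}$ is non-zero by \cite[Thm.1]{LSb} and its proof, see also \cite[\S6.1]{JLS}. Writing maps between one-dimensional spaces as elements of $\F$, Proposition \ref{prop:main} gives
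\[
\Sq^2_0=1+0=1\qquad\mbox{and}\qquad\Sq^2_1=1+1=0.
\]

Mirroring a link negates both gradings, replaces the even stable homotopy type by its Spanier--Whitehead dual \cite{LLS}, and replaces the odd integral complex by its dual \cite{LP}. Spanier--Whitehead duality transposes $\Sq^1=\beta_e$ and $\Sq^2$, since both are fixed by the conjugation of the Steenrod algebra. We only need to know which maps are non-zero, so the two dualities need not be compared. For the mirror of $T(3,4)$, an operation of bidegree $(2,0)$ can only be non-zero on $\Kh^{-4,-11}$. On this group $\Sq^2$ is non-zero, $\beta_e$ vanishes, and
\[
\Kh^{-4,-11}\stackrel{\beta_o}{\longrightarrow}\Kh^{-3,-11}\stackrel{\beta_e}{\longrightarrow}\Kh^{-2,-11}
\]
are isomorphisms. Hence $\Sq^2_0=1+1=0$ and $\Sq^2_1=1+0=1$. This completes the proof of Theorem \ref{thm:main}.\qed

\begin{remark}
If the odd integral homology of a link has no summand $\Z/2\Z$, then $\beta_o=0$ and all three second Steenrod squares agree. This accounts for the computation for $T(2,3)\sqcup T(2,3)$ in \cite[\S5.2]{Sch}, where all three are non-zero in $q$-degree $14$.
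\end{remark}

\end{document}
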